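\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[left=3.5cm, right=3.5cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand\ord{{\rm ord}}

\begin{document}
\title[The Cauchy-Davenport theorem for semigroups]{A short proof of the Cauchy-Davenport theorem for semigroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X,Y$ be finite non-empty subsets of a cancellative semigroup, and suppose that the elements of $Y$ commute with each other. A theorem of S.~Tringali states that $|X+Y| \ge \min(\omega(Y), |X|+|Y|-1)$, where $\omega(Y)$ is the supremum, over the units $y_0 \in Y$, of the least order of $y-y_0$ for $y \in Y \setminus \{y_0\}$. We prove this by a one-paragraph induction, based on a form of the Dyson transform that involves no subtraction. The induction needs neither an identity nor inverses, so it also gives a stronger bound, which remains meaningful in semigroups without units.
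\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}
This note is about sumsets in \textit{cancellative semigroups}. Throughout, $\mathbb A = (A,+)$ is such a semigroup: the operation is associative, it need not be commutative, and the maps $a \mapsto z+a$ and $a \mapsto a+z$ are injective for every $z \in A$.

For $X,Y \subseteq A$ we put $X+Y := \{x+y : x \in X,\ y \in Y\}$, dropping the braces around singletons. We write $\langle Y \rangle$ for the subsemigroup generated by $Y$, and $\ord(z) := |\langle z \rangle|$ for the order of an element $z$. The set of units of $\mathbb A$ is denoted by $A^\times$, and is empty if $\mathbb A$ has no identity. If $y_0$ is a unit with inverse $\tilde y_0$, then $y-y_0$ stands for $y+\tilde y_0$.

The model for the bounds considered here goes back to A.-L.~Cauchy \cite{Cauchy} and H.~Davenport \cite{Dav}:

\begin{theorem}[Cauchy-Davenport theorem]\label{th:CD}
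For a prime $p$ and non-empty $X,Y \subseteq \mathbb Z/p\mathbb Z$, one has $|X+Y| \ge \min(p, |X|+|Y|-1)$.
\end{theorem}

I.~Chowla \cite{Chowla} found that the hypothesis on the modulus can be traded for a hypothesis on one summand:

\begin{theorem}[Chowla's theorem]\label{th:chowla}
The bound of Theorem \ref{th:CD} holds with any positive integer $m$ in place of $p$, provided that $0 \in Y$ and every other element of $Y$ generates $\mathbb Z/m\mathbb Z$.
\end{theorem}

In \cite[Theorem 8]{T1}, S.~Tringali extended both results to cancellative semigroups, by means of a generalized Davenport transform. His theorem, restated below as Theorem \ref{th:main}, is our subject. He later recovered it from a stronger inequality, obtained with the same transform \cite[Theorem 2 and Corollary 4]{T3}. These are the only two proofs we know of. A related bound, with no commutativity assumption but with a weaker constant, is in \cite{T2}.

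For Chowla's theorem there is a well-known alternative to Davenport's method, namely the $e$-transform, which originates in work of F.J.~Dyson \cite{Dyson}; see \cite[Chapter 2]{N1} or \cite[Theorems 7 and 8]{N2}. Our proof is an adaptation of that classical argument, and we claim no novelty for it in commutative groups. It is also an old observation that commutativity of one summand can replace that of the ambient structure: see G.T.~Diderrich \cite{Did} for groups, and V.~Beck and C.~Lecouvey \cite{BL} for subspaces of algebras that contain invertible elements. The use of transforms in cancellative semigroups goes back at least to J.H.B.~Kemperman \cite{Kemp}.

Recently, D.~Duncan \cite{Dun} has proposed a proof of Theorem \ref{th:chowla} that avoids transforms. It uses the claim that a translate $X+y$, with $y \in Y \setminus \{0\}$, which differs from all the other translates has an element lying in none of them. This fails for $X=\{0,1\}$, $Y=\{0,1,2\}$ and $y=1$ in $\mathbb Z/5\mathbb Z$, so we do not follow that route.

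\subsection*{Organization.}
The results are stated in Section \ref{sec:statements}. Section \ref{sec:prelim} records the two identities on which everything rests, and Section \ref{sec:transform} contains the induction. We deduce Tringali's theorem in Section \ref{sec:proof}, and its version without units in Section \ref{sec:application}.

\section{The statement of the results}\label{sec:statements}
As in \cite{T1}, we agree that $\sup \emptyset = 0$ and $\inf \emptyset = |\mathbb N|$.

\begin{definition}
For $Y \subseteq A$, let
\begin{displaymath}
\omega(Y) := \sup_{y_0 \in Y \cap A^\times}\ \inf_{y \in Y \setminus \{y_0\}} \ord(y-y_0).
\end{displaymath}
For $X,Y \subseteq A$, let $\Omega(X,Y) := 0$ if $X$ or $Y$ is empty, and $\Omega(X,Y) := \max(|X|,|Y|)$ if both are non-empty and at least one is infinite.
\end{definition}

These are the only values of Tringali's constant $\Omega$ that occur in his theorem.

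\begin{theorem}[Tringali's theorem]\label{th:main}
Let $X,Y \subseteq A$, with $\langle Y \rangle$ commutative. If $X$ and $Y$ are finite and non-empty, then
\begin{displaymath}
|X+Y| \ge \min(\omega(Y), |X|+|Y|-1).
\end{displaymath}
In all other cases, $|X+Y| \ge \Omega(X,Y)$.
\end{theorem}

The proofs in \cite{T1} and \cite{T3} first shift $Y$ by the inverse of a unit $y_0 \in Y$, so that it contains the identity, and check that sizes, orders and commutativity survive the shift. They then locate an element $z$ of $X+Y+Y$ outside $X+Y$, and study set-valued differences between $z$ and a subset of $Y$; see \cite[Lemmas 19--21 and Proposition 23]{T1}.

The point of the present proof is that, instead of subtracting $y_0$ from $Y$ once, one can \textit{add $y_0$ to $X$ at every step} of Dyson's induction. The new sumset then lies in a translate of the old one, which is just as good for counting. No normalization, auxiliary element $z$ or difference set is needed, and an inverse is used only once, after the induction is over.

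The same device removes units from the statement, something asked for in the closing remarks of \cite{T3} for the results of that paper, Theorem \ref{th:main} among them. Put
\begin{displaymath}
\omega^\ast(Y) := \sup_{y_0 \in Y}\ \inf \{ n \in \mathbb N^+ : ny = ny_0 \text{ for some } y \in Y \setminus \{y_0\} \}.
\end{displaymath}
The following is a by-product of the induction.

\begin{corollary}\label{cor:no_units}
If $X,Y \subseteq A$ are finite and non-empty and $\langle Y \rangle$ is commutative, then $|X+Y| \ge \min(\omega^\ast(Y), |X|+|Y|-1)$. Moreover, $\omega^\ast(Y) \ge \omega(Y)$.
\end{corollary}

\section{Preliminaries}\label{sec:prelim}
We use no result from the literature. Cancellativity says that translations are injective, so
\begin{equation}\label{eq:translate}
|z+Z| = |Z+z| = |Z| \quad \text{for all } z \in A \text{ and } Z \subseteq A.
\end{equation}
If $\langle Y \rangle$ is commutative, then also
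\begin{equation}\label{eq:commute}
y+Y = Y+y \quad \text{for all } y \in Y.
\end{equation}

\section{The Dyson transform revisited}\label{sec:transform}
We show that if $X+Y$ is small, then for each $y_0 \in Y$ there is a small set on which translation by $y_0$ has the same image as translation by another element of $Y$.

\begin{proposition}\label{prop:key}
Let $X,Y \subseteq A$ be finite and non-empty, with $\langle Y \rangle$ commutative, and let $y_0 \in Y$. If $|X+Y| < |X|+|Y|-1$, then there are $y \in Y \setminus \{y_0\}$ and a non-empty $T \subseteq A$ such that
\begin{displaymath}
T+y \subseteq T+y_0 \quad \text{and} \quad |T| \le |X+Y|.
\end{displaymath}
\end{proposition}

\begin{proof}
We use induction on $|Y|$, for all $X$ at once. Since $|X+Y| \ge |X|$ by \eqref{eq:translate}, the hypothesis forces $|Y| \ge 2$. If $X+Y \subseteq X+y_0$, take $T := X$ and any $y \in Y \setminus \{y_0\}$. Otherwise, choose $x \in X$ with $x+Y \not\subseteq X+y_0$, and set
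\begin{displaymath}
X' := (X+y_0) \cup (x+Y), \qquad Y' := \{y \in Y : x+y \in X+y_0\}.
\end{displaymath}
Then $y_0 \in Y' \subsetneq Y$. The two sets forming $X'$ intersect in $x+Y'$, so \eqref{eq:translate} gives $|X'| = |X|+|Y|-|Y'|$. By \eqref{eq:commute} and the definition of $Y'$,
\begin{displaymath}
X'+Y' = (X+y_0+Y') \cup (x+Y'+Y) \subseteq X+y_0+Y = X+Y+y_0.
\end{displaymath}
Hence $|X'+Y'| \le |X+Y| < |X'|+|Y'|-1$. The induction hypothesis thus applies to $X'$, $Y'$ and $y_0$, and the $y$ and $T$ it provides serve for $(X,Y)$ as well.
\end{proof}

\begin{remark}
In a commutative group, the $e$-transform of $(X,Y)$ is the pair $(X \cup (Y+e),\, Y \cap (X-e))$. Taking $e = x-y_0$ and translating the first set by $y_0$ gives the pair $(X',Y')$ above.
\end{remark}

\section{The proof of the main theorem}\label{sec:proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
There is nothing to prove if $X$ or $Y$ is empty. Otherwise $|X+Y| \ge \max(|X|,|Y|)$ by \eqref{eq:translate}, which settles the case of an infinite summand.

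So let $X,Y$ be finite and non-empty with $|X+Y| < |X|+|Y|-1$. Given a unit $y_0 \in Y$, take $y$ and $T$ from Proposition \ref{prop:key}. Adding the inverse of $y_0$ on the right gives $T+(y-y_0) \subseteq T$. Thus $t + \langle y-y_0 \rangle \subseteq T$ for any $t \in T$, and \eqref{eq:translate} yields
\begin{displaymath}
\ord(y-y_0) \le |T| \le |X+Y|.
\end{displaymath}
As every unit $y_0 \in Y$ admits such a $y \in Y \setminus \{y_0\}$, we get $\omega(Y) \le |X+Y|$.
\end{proof}

\section{An application}\label{sec:application}
When $y_0$ has no inverse, the pigeonhole principle replaces the last step.

\begin{proof}[Proof of Corollary \ref{cor:no_units}]
Suppose $|X+Y| < |X|+|Y|-1$. Given any $y_0 \in Y$, take $y$ and $T$ from Proposition \ref{prop:key}, fix $t \in T$, and put $n := |T|$. Since $y$ and $y_0$ commute, iterating $T+y \subseteq T+y_0$ gives $T+iy \subseteq T+iy_0$ for all $i \in \mathbb N^+$. Therefore the $n+1$ sums
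\begin{displaymath}
t+iy+(n-i)y_0 \qquad (0 \le i \le n),
\end{displaymath}
in which terms with coefficient zero are omitted, all lie in the $n$-element set $T+ny_0$. Two of them are equal, say those with indices $i<j$. Cancelling $t+iy$ on the left and $(n-j)y_0$ on the right leaves $(j-i)y_0 = (j-i)y$, where $1 \le j-i \le n \le |X+Y|$. Hence $\omega^\ast(Y) \le |X+Y|$, which proves the first claim.

For the second, let $y, y_0 \in Y$, with $y_0$ a unit. Then $y$ commutes with the inverse of $y_0$. So if $ky = ky_0$ for some $k \in \mathbb N^+$, then $k(y-y_0)$ is the identity and $\ord(y-y_0) \le k$. It follows that $\omega(Y) \le \omega^\ast(Y)$.
\end{proof}

\begin{remark}
Let $p$ be a prime and $A = \mathbb N^+ \times \mathbb Z/p\mathbb Z$, with componentwise addition. There are no units, so $\omega$ vanishes identically. On the other hand, $\omega^\ast(Y) \ge p$ for every non-empty $Y$, and Corollary \ref{cor:no_units} gives $|X+Y| \ge \min(p, |X|+|Y|-1)$ for all finite non-empty $X$ and $Y$. Equality holds for $X = Y = \{1\} \times \mathbb Z/p\mathbb Z$.
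\end{remark}

\end{document}
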